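\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{{\rm D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PG}{PG}

\title[The theta divisor and short intersecting codes]{The theta divisor, short intersecting codes and weighted Davenport constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borello, Schmid and Scotti bounded the length of the shortest intersecting code of large dimension over every finite field. Their bounds rest on a theorem of Randriambololona, which provides a rational divisor $D$ such that $2D-G$ has no sections. We give a short proof of that theorem and deduce all the bounds. We take $D$ over the algebraic closure, where divisor classes can be halved, and make its points rational one at a time. A single intersection number on the Jacobian shows that this is possible. No differentials or separability arguments are needed, and the proof is the same for $t$-wise intersecting codes.
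\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A linear code is intersecting if no two of its nonzero words have disjoint supports. Such codes have been studied since the 1980s \cite{Miklos,CL}, and they appear in oblivious transfer \cite{BCS}, in fingerprinting \cite{Xing} and in zero-sum theory \cite{PS}. Borello, Schmid and Scotti \cite{BSS} interpreted them as projective point sets that two hyperplanes cannot cover. The main constructive result of their paper, \cite[Theorem 4.6]{BSS}, bounds the asymptotic length of these codes over every finite field. It beats random codes over almost all non-prime fields, and it gives lower bounds on weighted Davenport constants. Our purpose is to give a simpler proof of this result, which is Theorem \ref{thm:main} below.

The difficulty lies in one step. Let $G$ be a sum of distinct rational points on a curve of genus $g$. Xing \cite{Xing} observed that a divisor $D$ gives an intersecting code as soon as $l(2D-G)=0$. To reach the bounds, one needs a rational $D$ for which $2D-G$ has degree about $g$. Counting divisor classes loses a term that comes from the $2$-torsion of the Jacobian \cite{Xing,CCX}. Randriambololona \cite{Ran} avoided this loss on curves with more than $4g$ rational points, and \cite{BSS} quotes his theorem. His proof, refined in \cite{Ran2}, is the simplest one we know of. It enlarges $D$ point by point. Each step uses an auxiliary lemma to enlarge a divisor, passes by duality to a pencil, shows that the pencil is separable, and bounds the order of a differential in four cases.

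We keep the degree of $D$ fixed and change its field of definition instead. Over the algebraic closure a suitable $D$ exists at once, because multiplication by $2$ is onto. If one point of $D$ moves along the curve, the class of $2D-G$ meets the theta divisor at most $4g$ times, so this point can be replaced by a rational one. After $g$ replacements $D$ is rational. This is the whole argument. It uses two textbook facts on Jacobians in place of all the steps listed above.

The translation of the problem to the Jacobian is due to Xing and Randriambololona, and the threshold $4g$ is Randriambololona's. Replacing one coordinate at a time is the usual way of showing that a polynomial cannot vanish on a large grid \cite[Lemma 2.1]{Alon}. Our contribution is to apply this device to the theta divisor, starting from a solution over the algebraic closure. As in \cite{BSS}, we take curves with many points from the literature.

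\medskip

\noindent\textbf{Outline:} Section \ref{sec:codes} recalls concatenation and the small codes that we need. Section \ref{sec:theta} contains the new argument. In Section \ref{sec:length} we apply it to modular curves, prove the bounds and explain how the codes are computed. Section \ref{sec:davenport} draws the consequences for Davenport constants.

\bigskip

\section{Intersecting codes: definitions and small examples}\label{sec:codes}

An $[n,k]_q$ \emph{code} is a $k$-dimensional subspace of $\Fq^n$. The \emph{support} of a word is the set of positions where it is nonzero.

\begin{definition}
A code is \emph{intersecting} if the supports of any two nonzero words meet. We write $i(k,q)$ for the least length of an intersecting code of dimension $k$ over $\Fq$, and
$$\beta(q)=\limsup_{k\to\infty}\frac{i(k,q)}{k}.$$
\end{definition}

The zeros of a nonzero word are the columns of a generator matrix that lie on a hyperplane. Thus $i(k,q)$ is also the least size of a subset of $\PG(k-1,q)$ that two hyperplanes cannot cover, as observed in \cite{BSS}. Subcodes of intersecting codes are intersecting.

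The next lemma is classical (see \cite{BCS}).

\begin{lemma}\label{lem:concat}
For every $e\geq1$, we have $\beta(q)\leq \dfrac{i(e,q)}{e}\,\beta(q^e)$.
\end{lemma}

\begin{proof}
Identify $\F_{q^e}$, as an $\Fq$-space, with an intersecting code of length $i(e,q)$. Make this substitution in each coordinate of an intersecting code of dimension $\lceil k/e\rceil$ over $\F_{q^e}$. Any two nonzero words are both nonzero in some block, and their supports meet inside that block. Hence $i(k,q)\leq i(e,q)\,i(\lceil k/e\rceil,q^e)$.
\end{proof}

\begin{lemma}\label{lem:inner}
If $2e-1\leq q+1$, then $i(e,q)\leq 2e-1$. Moreover, $i(5,3)\leq10$.
\end{lemma}

\begin{proof}
Evaluate the binary forms of degree $e-1$ at $2e-1$ points of $\PG(1,q)$. A product of two nonzero forms cannot vanish at all these points, which gives the first claim.

The extended ternary Golay code is a self-dual $[12,6]_3$ code of minimum weight $6$. Its words with last coordinate zero form a space of dimension at least $5$. Two nonzero words of this space have supports of size at least $6$ among $11$ positions, so the supports meet. Since the words are orthogonal, the supports meet at least twice. They therefore meet in one of the first ten positions, and we may delete the last two.
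\end{proof}

\bigskip

\section{The theta divisor and rational points}\label{sec:theta}

In this section $X$ is a smooth, projective, geometrically irreducible curve of genus $g$ over $\Fq$. Points and divisors are taken over $\overline{\F}_q$, and are called \emph{rational} when they are defined over $\Fq$. We write $L(A)$ for the Riemann--Roch space of a divisor $A$ and $l(A)$ for its dimension, which does not change under extension of the base field.

Let $g\geq1$. A base point identifies each variety $\Pic^d$ of divisor classes of degree $d$ with the Jacobian $J=\Pic^0$, and it embeds $X$ in $J$.

\begin{definition}
The \emph{theta divisor} is $\Theta=\{[E]\in\Pic^{g-1}\mid l(E)>0\}$.
\end{definition}

We use the following standard facts, valid in every characteristic.
\begin{itemize}
\item[(J1)] For an integer $t\neq0$, multiplication by $t$ on $J$ is surjective. The pullback of a line bundle $\mathcal L$ under this map is algebraically equivalent to $\mathcal L^{\otimes t^2}$ \cite[\S\S 6, 8]{Mumford}.
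\item[(J2)] $\Theta$ is a divisor, and each of its translates has intersection number $g$ with $X$ \cite[\S 6]{Milne}.
\end{itemize}

\begin{lemma}\label{lem:move}
Let $\deg A=g+1$. If $l(A-2P)=0$ for one point $P$, then $l(A-2P)=0$ for all but at most $4g$ points $P$.
\end{lemma}

\begin{proof}
The map $\psi:X\to\Pic^{g-1}$, $P\mapsto[A-2P]$, is the embedding of $X$ in $J$, followed by multiplication by $-2$ and a translation. By (J1) and (J2), $\psi^*\mathcal O(\Theta)$ has degree $4g$. The image of $\psi$ is not contained in $\Theta$, so $\psi^{-1}(\Theta)$ has at most $4g$ points.
\end{proof}

The next two statements were first proved in \cite[Section 3]{Ran}.

\begin{proposition}\label{pro:divisor}
Suppose that $|X(\Fq)|>4g$, and let $G$ be a rational divisor of degree $2d-g+1$. Then there is a rational divisor $D$ of degree $d$ such that $l(2D-G)=0$.
\end{proposition}

\begin{proof}
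For $g=0$ any $D$ of degree $d$ will do, so let $g\geq1$. Fix a rational divisor $D_0$ of degree $d+g$, and put $B=2D_0-G$, which has degree $3g-1$. Choose $[E]\in\Pic^{g-1}\setminus\Theta$. By (J1), the class $[B-E]$ is twice a class of degree $g$. By Riemann--Roch, the latter contains an effective divisor $Q_1+\cdots+Q_g$. Thus
\begin{equation}\label{eq:good}
l(B-2Q_1-\cdots-2Q_g)=0.
\end{equation}
For $j=1,\ldots,g$ in turn, apply Lemma \ref{lem:move} to $A=B-2\sum_{i\neq j}Q_i$. As $|X(\Fq)|>4g$, we can replace $Q_j$ by a rational point and keep \eqref{eq:good}. At the end, $D=D_0-Q_1-\cdots-Q_g$ is rational.
\end{proof}

The passage to codes is Xing's argument \cite{Xing}.

\begin{theorem}\label{thm:curve}
Let $k\geq1$. If $|X(\Fq)|>4g$ and $|X(\Fq)|\geq 2k+g-1$, then
$$i(k,q)\leq 2k+g-1.$$
\end{theorem}

\begin{proof}
Let $G=P_1+\cdots+P_n$ be a sum of $n=2k+g-1$ distinct rational points. Take $D$ from Proposition~\ref{pro:divisor}, with $d=k+g-1$. Then $l(D)\geq k$. Let $z_i$ be a rational local parameter at $P_i$ and $v_i$ the coefficient of $P_i$ in $D$. Working over $\Fq$, send $f\in L(D)$ to the word
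$$\big((z_1^{v_1}f)(P_1),\ldots,(z_n^{v_n}f)(P_n)\big).$$
If the words of $f$ and $f'$ have disjoint supports, then $ff'\in L(2D-G)=\{0\}$, so $f=0$ or $f'=0$. Hence the map is injective (take $f'=f$) and its image is intersecting.
\end{proof}

\begin{remark}
The number $2$ plays no special role. With $t\geq2$ in its place, the same proofs show the following. If $X$ has more than $t^2g$ rational points, and at least $n=tk+(t-1)(g-1)$ of them, then there is an $[n,k]_q$ code in which any $t$ nonzero words share a nonzero position. So, whenever Ihara's constant satisfies $A(q)>t^2$, there are arbitrarily long codes of this kind with rate tending to
$$\frac1t-\frac1{A(q)}+\frac1{tA(q)}.$$
This is the rate conjectured in the final remark of \cite{Ran}. The method used there stops at $t=2$, because higher Wronskians can vanish identically in positive characteristic.
\end{remark}

\bigskip

\section{On the length of short intersecting codes}\label{sec:length}

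It remains to choose the curves. Recursive towers such as those of \cite{BBGS}, which are used in \cite{BSS}, give the bounds along a geometrically growing sequence of dimensions. To bound an upper limit over \emph{all} $k$, one needs curves of approximately every size. This point is not discussed in \cite{BSS}, and it arises whichever proof of Theorem \ref{thm:curve} is used. For square $q$ such families are well known (see \cite{EHKPWZ}). We treat all non-prime $q$ together by letting the level of a modular curve vary.

\subsection{Curves with many points}

Let $u$ be a prime power, let $a,b\geq1$ be coprime, and put $s=a+b$ and $q=u^s$. Define $H$ by
$$\frac2H=\frac1{u^a-1}+\frac1{u^b-1}.$$
For a monic $\n\in\F_u[T]$, put $|\n|=u^{\deg\n}$ and
$$\nu(\n)=\frac{u-1}{q-1}\,|\n|^{s-1}\prod_{\p\mid\n}c(\p),\qquad c(\p)=1+|\p|^{-1}+\cdots+|\p|^{1-s},$$
where $\p$ runs over the monic prime divisors of $\n$.

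\begin{theorem}[Gekeler \cite{Gek04,Gek19}]\label{thm:gekeler}
Let $\n$ be nonconstant and prime to $T$. The reduction modulo $T$ of the Drinfeld modular curve $X_0^{s,a}(\n)$ has at least $\nu(\n)$ points over $\Fq$, and its genus satisfies $g\leq1+\nu(\n)/H$. If $s=2$, then $g<\nu(\n)/H$.
\end{theorem}

\begin{remark}
For $s=2$ this is the usual curve $X_0(\n)$, and the statement can be read off from \cite[Theorems 3.2 and 4.1]{BBN}. For $s\geq3$ we have restated the data of \cite{Gek19} as follows. Put $e_0=(q-1)/(u-1)$ and $e_\infty=(u^a-1)(u^b-1)/(u-1)$. The curve has degree $e_0\nu(\n)$ over the $j$-line, and its points above $j=0$ are rational over $\Fq$. It is a quotient of a Galois cover branched only at $0$ and $\infty$. At $0$ the ramification is tame of index $e_0$. At $\infty$ the tame part of the index is $e_\infty$ and the second ramification group is trivial. Hurwitz's formula then gives $2g-2\leq(e_0/e_\infty-1)\nu(\n)=2\nu(\n)/H$.
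\end{remark}

\begin{lemma}\label{lem:dense}
Let $\varepsilon>0$. For every large $x$, there is a nonconstant $\n$ prime to $T$ with $x\leq\nu(\n)\leq(1+\varepsilon)x$.
\end{lemma}

\begin{proof}
Put $w=u^{s-1}$. We have $c(\p)\to1$ as $\deg\p\to\infty$, while $\prod_\p c(\p)$ diverges because $\sum_\p|\p|^{-1}$ does. So there are distinct primes $\p_1,\ldots,\p_M$ of degree at least $2$ with each $c(\p_i)<1+\varepsilon$ and $\prod_i c(\p_i)\geq w$. For $0\leq j\leq M$ and $e\geq1$, the level $\n=(T-1)^e\p_1\cdots\p_j$ has
$$\nu(\n)=C\,w^{\deg\n}\,c(\p_1)\cdots c(\p_j),$$
with $C$ independent of $e$ and $j$. Fix a large value of $\deg\n$ and let $j$ increase. These numbers climb from $Cw^{\deg\n}$ to at least $Cw^{1+\deg\n}$, by factors smaller than $1+\varepsilon$.
\end{proof}

\subsection{Upper bounds}

We can now prove the theorem of Borello, Schmid and Scotti.

\begin{theorem}[{\cite[Theorem 4.6]{BSS}}]\label{thm:main}
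The following bounds hold, and they come from explicit algebraic geometry codes, concatenated in the last two cases.
\begin{enumerate}
\item If $q\geq25$ is a square, then $\beta(q)\leq2+\dfrac2{\sqrt q-2}$.
\item If $q=p^{2m+1}\geq32$, with $p$ prime and $m\geq1$, then
$$\beta(q)\leq\frac4{2-\frac1{p^m-1}-\frac1{p^{m+1}-1}}.$$
\item If $q\geq11$ is prime, then $\beta(q)\leq3+\dfrac3{q-2}$.
\item For every other $q$, $\beta(q)$ is at most the value in the fourth column of Table \ref{table}.
\end{enumerate}
\end{theorem}

\begin{table}[ht!]
\centering
\caption{Bounds for the remaining fields}\label{table}
\begin{tabular}{c|c|c|c|c}
$q$ & Inner code & Outer bound & Bound on $\beta(q)$ & Value in \cite{BSS}\\ \hline
$2$ & $[3,2]_2$ & $\beta(4)\leq35/9$ & $35/6$ & $5.8334$\\
$3$ & $[10,5]_3$ & $\beta(3^5)\leq416/191$ & $832/191$ & $4.3561$\\
$4$ & $[5,3]_4$ & $\beta(4^3)\leq7/3$ & $35/9$ & $4.1667$\\
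$5$ & $[5,3]_5$ & $\beta(5^3)\leq96/41$ & $160/41$ & $3.9025$\\
$7$ & $[7,4]_7$ & $\beta(7^4)\leq96/47$ & $168/47$ & $3.5745$\\
$8$ & $[3,2]_8$ & $\beta(8^2)\leq7/3$ & $7/2$ & $3.5$\\
$9$ & $[3,2]_9$ & $\beta(9^2)\leq16/7$ & $24/7$ & $3.4286$\\
$16$ & $[3,2]_{16}$ & $\beta(16^2)\leq15/7$ & $45/14$ & $3.2143$\\
$27$ & $[3,2]_{27}$ & $\beta(27^2)\leq52/25$ & $78/25$ & $3.12$
\end{tabular}
\end{table}

\begin{proof}
In case (1), take $u=\sqrt q$ and $a=b=1$, so that $H=\sqrt q-1\geq4$. In case (2), take $u=p$, $a=m$ and $b=m+1$. Here $m\geq2$ or $p\geq5$, so $H\geq21/5$. In both cases the claim is that $\beta(q)\leq2H/(H-1)$.

For large $k$, Lemma \ref{lem:dense} gives a level with
$$\frac{2H}{H-1}\,k\leq\nu(\n)\leq\left(\frac{2H}{H-1}+o(1)\right)k.$$
The curve of Theorem \ref{thm:gekeler} then satisfies
$$2k+g-1\leq\left(1-\frac1H\right)\nu(\n)+\frac{\nu(\n)}H=\nu(\n).$$
It also satisfies $\nu(\n)>4g$. In case (1) this follows from $g<\nu(\n)/H$, and in case (2) it holds for large $k$ because $H>4$. Theorem \ref{thm:curve} now gives $i(k,q)\leq\nu(\n)$, which proves (1) and (2).

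For (3), Lemmas \ref{lem:concat} and \ref{lem:inner} give $\beta(q)\leq\frac32\beta(q^2)$, and we apply (1). For (4), use Lemma \ref{lem:concat} with the inner codes of Table \ref{table}, all supplied by Lemma \ref{lem:inner}. The outer bounds come from (1) and (2), except in the first row, which uses the third. Explicitness is treated in the next subsection.
\end{proof}

Each of our bounds is at most the corresponding value in \cite{BSS}. For $q=4$ the same inner code in fact gives the smaller value $35/9<3.889$.

\subsection{Computing the codes}

The curves above are described by division polynomials of explicit Drinfeld modules, and these have degree polynomial in $k$. As in \cite{Ran}, we measure the construction by treating the computation of points and Riemann--Roch spaces on the curve as basic operations.

\begin{proposition}
For fixed $q$, the divisor $D$ of Proposition \ref{pro:divisor} can be found deterministically with a number of operations polynomial in $g$.
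\end{proposition}

\begin{proof}
Let $g\geq1$, let $e\geq1$ be least with $q^e\geq16g^2$, and put $S=X(\F_{q^e})$. By Weil's bound, $|S|>8g^2$. Once we have points $Q_1,\ldots,Q_g\in S$ satisfying \eqref{eq:good}, the replacements in Proposition \ref{pro:divisor} take at most $g(4g+1)$ tests of \eqref{eq:good}.

Such points exist and can be taken distinct: run the replacements with $S$ in place of $X(\Fq)$, avoiding at each step the points already placed. Attach to each $Q\in S$ the two linear forms on $L(B)$ whose common kernel is $L(B-2Q)$, given by the first two coefficients of the local expansion. Since $l(B)=2g$, we are looking for $g$ of these pairs whose union is linearly independent. This is a linear matroid parity problem, and it is solved in deterministic polynomial time by \cite{Lovasz,GS}.
\end{proof}

\begin{remark}
Matroid parity is needed only to make the running time deterministic, and for that purpose the greedy algorithm of \cite{Ran} is more elementary. A uniformly random tuple in $S^g$ satisfies \eqref{eq:good} with probability at least $1-4g^2/|S|>1/2$. To see this, start from any solution and replace its points one at a time by random points of $S$, applying Lemma \ref{lem:move} at each step.
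\end{remark}

\bigskip

\section{Applications to weighted Davenport constants}\label{sec:davenport}

We close with the translation to zero-sum problems, following \cite{PS,BSS}. Let $q=p^h$, and identify the elementary abelian group $E_{p^{hr}}$ with $\Fq^r$.

\begin{definition}
A nonempty subsequence of a sequence in $\Fq^r$ is a \emph{weighted zero-sum subsequence} if its terms satisfy a linear relation with all coefficients in $\Fq^*$. The constant $\D_2^h(E_{p^{hr}})$ is the least $n$ such that every sequence of length $n$ has two disjoint weighted zero-sum subsequences.
\end{definition}

\begin{proposition}[{\cite[Theorem 5.12]{BSS}}]\label{pro:link}
For $n>r$, we have $\D_2^h(E_{p^{hr}})>n$ if and only if $i(n-r,q)\leq n$.
\end{proposition}

\begin{proof}
The weighted zero-sum subsequences of $a_1,\ldots,a_n$ are indexed by the supports of the nonzero words of the code $\{c\in\Fq^n\mid\sum_jc_ja_j=0\}$. The codes of this form are exactly those of length $n$ and dimension at least $n-r$.
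\end{proof}

\begin{corollary}
If $\beta(q)\leq\gamma$, with $\gamma>1$, then
$$\liminf_{r\to\infty}\frac{\D_2^h(E_{p^{hr}})}r\geq\frac\gamma{\gamma-1}.$$
In cases (1) and (2) of Theorem \ref{thm:main}, the lower limit is therefore at least $2-2/(H+1)$.
\end{corollary}

\begin{proof}
Fix $\gamma'>\gamma$ and put $k=\lfloor r/(\gamma'-1)\rfloor$. For large $r$ we have $i(k,q)\leq\gamma'k\leq k+r$. Proposition \ref{pro:link} gives $\D_2^h(E_{p^{hr}})>k+r$. Divide by $r$, let $r\to\infty$, and then let $\gamma'\to\gamma$.
\end{proof}

These are the lower bounds that \cite[Theorem 5.18]{BSS} obtains from algebraic geometry codes.

\bigskip

\end{document}
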